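# Pulse-packet coding for entanglement-based time-bin QKD networks: optimal key per coincidence with an untrusted source

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-bin quantum key distribution (QKD) network of Fitzke et al. gives each user one passive interferometer and two threshold detectors. Its protocol yields at most half a secret bit per coincidence. We show that the same receivers deliver several secret bits per coincidence when the source is pumped with longer packets of pulses. We prove composable finite-size security against coherent attacks for an untrusted source, arbitrary photon numbers and any dead time, provided both detectors share a hold-off. For a small two-photon interference error $q_0$, the rate at low pump power approaches $\frac12\log_2(1/q_0)-1.40$ bits per coincidence. A matching upper bound shows that no post-processing does better as $q_0\to0$. With $q_0=0.5\,\%$ and 32 pulses per packet we obtain 1.71 bits per coincidence, compared with 0.47. Two further codes raise the key per unit time at every useful pump power in the high-loss limit. The gain approaches $3/2$ with the same receivers and $3$ with one more detector. All results are analytical.

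## I. Introduction

A broadband photon-pair source can supply many pairs of users with keys without being trusted. Fitzke et al. [1] built such a star network with the time-bin version [2] of BBM92 [3] and reported 6.3 bit/s over 108 km. Later work has reduced the number of detectors [4] and made time-bin networks fully connected [5]. The receivers of Ref. [1] are attractive because they contain no active element. However, sifting discards half of the coincidences, and each remaining one gives at most one bit. Moreover, the key rate is estimated from the quantum bit error rate (QBER) alone, which is insufficient for an untrusted source (Sec. II).

Other protocols have been proposed for this receiver. Inoue and Takesue [6] pump it with a continuous pulse train, an approach recently tested in deployed fiber [7], and also keep half of the coincidences. Martin et al. [8] keep three quarters and give a test of nonclassicality. We know of no proof against general attacks for either scheme. High-dimensional time-bin protocols extract more bits per photon [9] and have finite-size proofs [10], but they use a separate arrival-time measurement, which this receiver lacks. Brougham et al. [11] pointed out that a single interferometer limits the security of such protocols.

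Security proofs for passive receivers have also advanced. Finite-key results exist for prepare-and-measure BB84 [12]. For passive BBM92, Kawakami, Takasugi and Azuma [13] proved asymptotic security, and Ref. [14] discusses what is still missing in practice. In Ref. [13] each basis has its own detectors. In a time-bin receiver, all outcomes share two detectors, so an early click hides later photons, and neighboring rounds share optical modes.

We treat these effects and obtain, to our knowledge, the first finite-key proof for this receiver with an untrusted source. The proof supports a larger alphabet, with which the key per coincidence exceeds the ceilings of $1/2$ and $3/4$ bit and reaches the optimum for small errors. Throughout, $\log$ is the binary logarithm and $h$ the binary entropy.

## II. QKD protocol

We divide time into slots whose length is the interferometer delay. A photon entering in slot $j$ leaves in slot $j$ or $j+1$ through a port $s=\pm1$. In Ref. [1], two slots out of three are pumped, and the secure rate is estimated as

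$$r_{\rm sec}=r_{\rm sift}\,[1-(1+f)h(q)] \tag{1}$$

for QBER $q$ and reconciliation efficiency $f$.

Suppose the eavesdropper, Eve, sends one photon to each user in the empty slot. Each photon then appears either as a late click of one repetition or as an early click of the next. If the users click in the same repetition, their bits agree, and the announced repetition number tells Eve the value. Mixing such events with genuine pairs gives her any desired fraction of the sifted key without causing errors. This is a reversed-space attack in the sense of Gelles and Mor [15]. It changes other statistics, but Eq. (1) does not use them.

Our protocol, the *packet code*, groups the slots into packets of length $L\ge5$.

1. The source pumps the *inner* slots $1,\dots,L-1$ coherently. Slot $L$, which is slot $0$ of the next packet, stays empty.
2. In each packet a user records no click, a *single event* or a *double event*. In a single event one detector fires, and the user notes its port $s$ and the output slot $k\in\{1,\dots,L\}$ of its first click. For $k=1,L$ the port is replaced by a coin toss. In a double event both detectors fire.
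3. After transmission, the users announce the type of each event. A *coincidence* is a packet in which both clicked. Each coincidence is chosen as a test with probability $p$, and its data are then published.
4. Every other coincidence of two single events is a *key packet*. Alice announces the parity of $k$ and keeps the symbol $K=(k,s)$, omitting $s$ for $k=1,L$.
5. Each packet receives a score $w$ computed from its public record. Alice sends reconciliation data and a verification hash, and the users hash her symbols to a length determined by the scores.

Bob's values are primed, and $\delta=k-k'$. There is no basis sifting. Even when the two photons of a pair take different arms, Bob knows Alice's slot up to $\pm1$.

## III. Setup

### A. Photon source

For security we assume nothing about the source. Eve prepares an arbitrary state of all packets and keeps a purification. The channels of all other users belong to her, so the proof applies to every pair in the network.

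To evaluate rates, we use the following honest source. It emits a Poisson number of independent pairs with mean $\mu$ per packet. Each pair is in a state $\rho$ on the span of the vectors $|jj\rangle$, with

$$\langle jj|\rho|jj\rangle=c_j^2,\qquad \langle jj|\rho|j{+}1,j{+}1\rangle=Vc_jc_{j+1},\qquad V=1-2q_0 .$$

Such packets can be carved from a coherent pump by an amplitude modulator.

Rates are quoted without dark counts and in the high-loss limit, where the transmissions $\eta_A,\eta_B$ tend to zero at fixed $L$. The coincidences are then described by the unnormalized state

$$\eta_A\eta_B\,(\mu\rho+\mu^2\rho_A\otimes\rho_B). \tag{2}$$

A fraction $\nu=\mu/(1+\mu)$ of them is accidental. Coincidences with more photons form a fraction of order $\mu(\eta_A+\eta_B)$.

### B. Receiver interferometers

We assume balanced couplers, equal loss in both arms, equal detector efficiencies and vacuum at the unused input. All loss can then be assigned to the channel, and the interferometer phase can be absorbed into the slot modes. Clicks are assigned to the correct slot, and there is no afterpulsing. Polarization and waveform within a slot are arbitrary *internal modes*, on which the receiver acts trivially.

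Each detector fires at its first photon and may be dead for the rest of the packet. After a packet with a click, all detectors of that user are held off for a fixed number of packets that covers the dead time. Such a common hold-off is a known countermeasure [16]. It makes the set of live packets a function of the earlier public record.

The first coupler divides slot $0$ between two packets. We give Eve control of both halves separately, which only increases her power. Each packet is then a separate optical system with inner modes $1,\dots,L-1$ and *boundary modes* $0,L$. A photon with amplitudes $\psi_j$ reaches the output $(k,s)$ with amplitude

$$x_k\psi_k+s\,x_{k-1}\psi_{k-1},\qquad x_0=x_L=\tfrac1{\sqrt2},\quad x_j=\tfrac12\ \text{otherwise}. \tag{3}$$

The mode $\psi_j=s^j/(2x_j\sqrt L)$ leaves only through port $s$, uniformly over the slots. A coherent state in this mode, with an otherwise unused internal label, reproduces stationary Poisson dark counts exactly. Dark counts are therefore included in Eve's state.

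For one photon, the outcomes with $2\le k\le L-1$ have the POVM elements $\frac12|k,s\rangle\langle k,s|$, where $|k,s\rangle=(|k\rangle+s|k-1\rangle)/\sqrt2$. Slot $1$ has the element $|0\rangle\langle0|+\frac12|1\rangle\langle1|$, and slot $L$ has its mirror image.

Because of the coin toss, all these elements commute with the projector onto the inner modes. Operator inequalities can thus be checked separately for each pair of photon numbers, and for inner and boundary single photons. We call the space with one inner photon per user *clean*. On it, for input slots $j,j'$ and $\Delta=j-j'$,

$$\delta=\Delta-1,\ \Delta,\ \Delta+1\quad\text{with probabilities}\quad\tfrac14,\ \tfrac12,\ \tfrac14 . \tag{4}$$

### C. Multiphoton inputs and dead time

The mode just described shows that even bright light need not cause a double event. The usual bound on multiphoton inputs by cross clicks [13] therefore fails. Instead, we show that such light cannot have a sharp onset without causing double events.

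**Lemma.** *Let a receiver get two or more photons in any state. Let $P_k$ be the probability of a single event in slot $k$, and $F$ that of a double event. Then, for $1\le j<j+i\le L$,*

$$P_{j+i}\le 2P_j+(16i-8)F. \tag{5}$$

*Proof.* By linearity it suffices to take a pure state. Let $b_{k,s}$ annihilate a photon in output $(k,s)$. Squared norms below include a sum over internal modes. By Eq. (3), the output state $\Psi$ satisfies, for $1\le k<L$,

$$b_{k+1,s}\Psi=b_{k+1,-s}\Psi+s\,(b_{k,+}+b_{k,-})\Psi .$$

Let $P_{k,s}$ be the part of $P_k$ belonging to the physical port $s$. Let $d_{k,s}$ be the probability that exactly one photon leaves through port $-s$ and that it does so in slot $k$. This is a double event, so $\sum_k d_{k,s}\le F$ for each $s$.

Let $Q$ project onto the states with no photon in port $-s$ and none in slots $1,\dots,k$. Then $\|Qb_{k+1,s}\Psi\|^2$ is the mean photon number in $(k+1,s)$ restricted to the event $Q$, so it is at least $P_{k+1,s}$.

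The other three outputs in the identity are required by $Q$ to be empty. For each of them, $\|Qb\Psi\|^2$ is the probability that it holds exactly one photon and that all other photons satisfy $Q$. The triangle inequality therefore gives

$$\sqrt{P_{k+1,s}}\le\sqrt{P_{k,s}}+\sqrt{d_{k,s}}+\sqrt{d_{k+1,s}} .$$

Put $y_k^2=d_{k,+}+d_{k,-}$, so that $\sum_k y_k^2\le2F$. Taking the Euclidean norm over $s$ and iterating yields

$$\sqrt{P_{j+i}}\le\sqrt{P_j}+y_j+2y_{j+1}+\dots+2y_{j+i-1}+y_{j+i}\le\sqrt{P_j}+\sqrt{(4i-2)\,2F}.$$

Squaring gives Eq. (5). ∎

Summing Eq. (5), we obtain the two forms used below:

$$P_{j+1}+P_{j+2}+P_{j+3}\le6P_j+72F,\qquad 1\le 2LP_1+8L^2F . \tag{6}$$

## IV. Results

### A. Secure key length

Let $M_z$ be the POVM element of the public record $z$ of one packet, including the test probability. We describe the announcement by applying $\sqrt{M_z}$. In a key packet, Alice then obtains her symbol from a POVM $\{\Pi_K\}$ that depends on $z$ and acts on the support of $M_z$.

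The following bound uses a virtual measurement, as in phase-error proofs [17]. Its exponential weight is related to the dual bounds of Ref. [18].

**Result 1.** *Suppose that there are $r>0$ and, for each key record $z$, an operator $0\le\Omega_z\le\bar\omega$ such that*

$$\big\|\Pi_K^{1/2}\,2^{-\Omega_z}\,\Pi_K^{1/2}\big\|\le2^{-r}\quad\text{for all }K, \tag{7}$$

$$\sum_{z\ \rm key}\sqrt{M_z}\,\Omega_z\sqrt{M_z}\le\sum_z w(z)M_z . \tag{8}$$

*Fix $0<\varepsilon<1$ and $\lambda>0$ with $\lambda\max w\le\frac12$ and $2\lambda\bar\omega<1$. Let $n$ be the number of key packets. Let Alice send $t$ bits, including a two-universal verification hash of $\lceil\log(1/\varepsilon)\rceil$ bits, where $t$ depends only on the public record. Then two-universal hashing to*

$$\ell=\Big\lfloor rn-B-t-2\log\tfrac1\varepsilon\Big\rfloor,\qquad B=\frac{\sum_i(w_i+2\lambda w_i^2)+2\ln(1/\varepsilon)/\lambda}{1-2\lambda\bar\omega} \tag{9}$$

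*bits gives a composably $4\varepsilon$-secure key against arbitrary attacks. No key is output if $\ell\le0$ or verification fails.*

*Proof.* Consider a virtual experiment that produces the records in order and measures $\Omega_z$ on each key packet. Call the outcome $\omega_i$, and set $\omega_i=0$ for other packets.

By Eq. (8), $\xi_i=\omega_i-w_i$ has nonpositive mean conditioned on all earlier outcomes. Also $\lambda\xi_i\ge-\frac12$. Hence $\prod_i(1+\lambda\xi_i)$ is positive with mean at most one, and it exceeds $\varepsilon^{-2}$ with probability at most $\varepsilon^2$. Otherwise, $\ln(1+x)\ge x-x^2$ for $x\ge-\frac12$ and $\xi_i^2\le2\bar\omega\omega_i+2w_i^2$ imply $\sum_i\omega_i\le B$.

Let $\psi_{\mathbf z}$ be the unnormalized pure state after the full record $\mathbf z$. Assign to Eve everything except the key packets. Let $\Theta$ be the spectral projector for $\sum_i\Omega_{z_i}\le B$, and put $\varphi_{\mathbf z}=\Theta\psi_{\mathbf z}$. We have shown that $\sum_{\mathbf z}\|\psi_{\mathbf z}-\varphi_{\mathbf z}\|^2\le\varepsilon^2$. Replacing $\psi_{\mathbf z}$ by $\varphi_{\mathbf z}$ therefore costs a total trace distance of at most

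$$\sum_{\mathbf z}\|\psi_{\mathbf z}\|\,\|\psi_{\mathbf z}-\varphi_{\mathbf z}\|\le\varepsilon .$$

Let $\Pi_{\mathbf K}$ be the product POVM element for Alice's string. Since $\Theta\le2^B\bigotimes_i2^{-\Omega_{z_i}}$, Eq. (7) gives

$$\|\Theta\Pi_{\mathbf K}\Theta\|=\|\Pi_{\mathbf K}^{1/2}\Theta\Pi_{\mathbf K}^{1/2}\|\le2^{B-rn}.$$

Eve's unnormalized state for the string $\mathbf K$ thus obeys $\rho_{\mathbf K}\le2^{B-rn}\sigma$, where $\sigma$ is her marginal of $\varphi_{\mathbf z}$. Alice's messages replace $\sigma$ by $\sigma\otimes\mathbb 1$, with an identity of dimension $2^t$. Discarding failed verifications only decreases $\rho_{\mathbf K}$.

The leftover hash lemma [19] states that, if $\rho_{\mathbf K}\le\gamma\sigma'$ for all $\mathbf K$, the hashed key is within trace distance $\frac12(2^\ell\gamma\,{\rm Tr}\,\sigma'\sum_{\mathbf K}{\rm Tr}\,\rho_{\mathbf K})^{1/2}$ of an ideal key. Here this is at most $\frac12\varepsilon\|\varphi_{\mathbf z}\|^2$.

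We sum over $\mathbf z$ and undo the replacement in both the real and the ideal state. The secrecy error is at most $\frac52\varepsilon$, and the correctness error is at most $\varepsilon$. ∎

For $N$ coincidences, the choice $\lambda\propto N^{-1/2}$ gives $B=\sum_iw_i+O(\sqrt N)$. In all our codes, packets without a coincidence have score zero. We always set $\Omega_z=r$ outside the clean space, so Eq. (7) holds there automatically.

### B. Security of the packet code

Choose $\kappa>0$. With the modified Bessel functions $I_i$, define

$$u_i=e^{-\kappa}I_i(\kappa),\quad r=-\log u_0,\quad a=-\log(u_0-u_1),\quad \bar\kappa=\frac{\kappa}{\ln2},\quad g=\max(4a-r,\,6r).$$

A test packet scores $w=\frac{1-p}{p}\tilde w$, and all other packets score zero. If either user has a double event, $\tilde w=72r$. Otherwise,

$$\tilde w=4\bar\kappa\,[\delta=0,\ s\ne s']+r\,[|\delta|\ge2]+g\,[|\delta|=2]+r\,[k\text{ or }k'\in\{1,2,L\}], \tag{10}$$

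where a bracket is one if its condition holds and zero otherwise.

**Result 2.** *The packet code satisfies Eqs. (7) and (8) with $\bar\omega=\max(2\bar\kappa,a)$. Its secure key length is therefore given by Eq. (9).*

*Proof.* On the span of the inner vectors $|jj\rangle$, let $T$ be the truncated shift $|jj\rangle\mapsto|j{+}1,j{+}1\rangle$, and let $\Lambda=2-T-T^\dagger$. Define $\Omega=\frac12\bar\kappa\Lambda$ on this span. On the remaining clean vectors $|jj'\rangle$, let $\Omega$ equal $a$ if $|j-j'|=1$ and $r$ if $|j-j'|\ge2$.

*Equation (7).* On the inner modes, each parity has POVM element $\frac12\mathbb 1$. Hence $\Pi_K$ projects Alice's photon onto $|k,s\rangle$, $|1\rangle$ or $|L-1\rangle$.

On the span of the $|jj\rangle$, $2^{-\Omega}$ is the matrix $G=e^{-\kappa}e^{\kappa(T+T^\dagger)/2}$. Its power series counts walks on a path, which form a subset of the walks on the integers. Thus $0\le G_{jj'}\le u_{|j-j'|}$.

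On Bob's slots $k-1$ and $k$, the operator $\langle k,s|2^{-\Omega}|k,s\rangle$ is a $2\times2$ block. Its diagonal entries are $\frac12(G_{jj}+2^{-a})$ and its off-diagonal entries are $\frac s2G_{k-1,k}$. Its norm is at most $\frac12(u_0+2^{-a}+u_1)=u_0$. On Bob's other slots the operator is diagonal with entries at most $u_0$. The same diagonal bound holds for the projections onto $|1\rangle$ and $|L-1\rangle$.

*Equation (8), clean space.* The left side is $(1-p)\Omega$. We must show that the operator $W$ giving the mean of $\tilde w$ satisfies $W\ge\Omega$.

Let $\sigma_k$ exchange the slots $k-1$ and $k$. Opposite ports in a common slot $2\le k\le L-1$ have the POVM element $\frac18(1-\sigma_k\otimes\sigma_k)$, supported on those two slots. The output slots $1$ and $L$ contribute $\frac18$ times the projectors onto $|11\rangle$ and $|L{-}1,L{-}1\rangle$. The sum is $\Lambda/8$ on the span of the $|jj\rangle$, plus a positive operator on its complement. The first term of Eq. (10) therefore covers $\frac12\bar\kappa\Lambda$.

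By Eq. (4), the next two terms have mean $(r+g)/4\ge a$ for $|\Delta|=1$, and mean at least $r$ for $|\Delta|\ge2$.

*Equation (8), other spaces.* If either user receives vacuum, both sides vanish. Otherwise we need the mean of $\tilde w$ to be at least $r$ times the probability of two single events.

A single boundary photon clicks in slot $1$ or $L$, so the last term of Eq. (10) suffices.

Now let Alice receive two or more photons, and condition on Bob's outcome. If he has a double event there is nothing to prove, and if $k'\le2$ the last term again suffices. For $k'\ge3$, Alice's single events with $|\delta|\ge2$ are covered by the second term. By Eq. (6), her remaining single events have probability at most $6P_{k'-2}+72F$. They are covered by the third term and by the score for double events. The case of two or more photons at Bob is symmetric. ∎

### C. Key per coincidence

We choose the envelope $c_j=\sqrt{2/L}\,\sin(\pi j/L)$ and put $q=\frac12[1-V\cos(\pi/L)]$.

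A true pair has $\langle\Lambda\rangle=4q$. It gives $\delta=0$ with probability $\frac12$, and the ports then differ with probability $q$. It never gives $|\delta|\ge2$.

Each output slot has probability at most $2/L$. An accidental coincidence therefore satisfies the first condition in Eq. (10) with probability at most $1/L$, and the third with probability at most $4/L$. For either kind of coincidence, the last condition has probability at most $14\pi^2/L^3$. Thus

$$\langle\tilde w\rangle\le(1-\nu)\,2\bar\kappa q+\nu\Big[r+\frac{4(\bar\kappa+g)}L\Big]+\frac{14\pi^2r}{L^3}. \tag{11}$$

Ideal reconciliation costs the entropy of $K$ given Bob's outcome and Alice's parity. Specifying whether a coincidence is accidental costs at most $h(\nu)$, and an accidental symbol takes one of $L-1$ values. A true pair costs at most $h(q)$ if the parities agree and two bits if they differ. Hence

$$t/n\le h(\nu)+\nu\log(L-1)+(1-\nu)\big[1+\tfrac12h(q)\big]. \tag{12}$$

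For long runs and $p\to0$, Eq. (9) gives the following number of secret bits per coincidence:

$$R\ge(1-\nu)\Big[r-2\bar\kappa q-1-\frac{h(q)}2\Big]-h(\nu)-\nu\Big[\log(L-1)+\frac{4(\bar\kappa+g)}L\Big]-\frac{14\pi^2r}{L^3}. \tag{13}$$

We let $\mu\to0$ and then $L\to\infty$, and optimize $\kappa$. The right side tends to

$$C(V)-1-\tfrac12h(q_0),\qquad C(V)=\max_{\kappa>0}\frac{\kappa V-\ln I_0(\kappa)}{\ln2}. \tag{14}$$

Since $I_0(\kappa)=e^\kappa(2\pi\kappa)^{-1/2}[1+O(1/\kappa)]$, the optimum for small $q_0$ lies near $\kappa=1/(4q_0)$. Equation (14) then becomes

$$\tfrac12\log\frac1{q_0}-\tfrac12\log\frac{8e}{\pi}+o(1)\qquad(q_0\to0). \tag{15}$$

As an example we take $q_0=0.5\,\%$, of the order of the QBERs of $0.24\,\%$ and $0.41\,\%$ measured at low pump power in Ref. [1]. With $L=33$, $\mu=0.016$ and $\kappa=35$, we have $r=3.885$, $a=10.00$, $g=36.1$, $q=0.00724$ and $\nu=0.01575$. Equation (13) reads

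$$R\ge2.090-0.117-0.244-0.015=1.71 .$$

At the same mean pulse energy, BBM92 gives $0.47$ bit per coincidence (Sec. V). Because more slots are pumped, the key per unit time is about five times larger.

The gain survives finite statistics. Take $10^7$ coincidences, $p=0.1$, $\varepsilon=10^{-11}$ and $\lambda=4\times10^{-5}$. The probabilities above give $\langle w\rangle\le0.87$ and $\langle w^2\rangle\le1430$ per coincidence, hence $B\approx1.12\times10^7$ at these mean values. With reconciliation $10\,\%$ above Eq. (12), Eq. (9) yields about $1.18$ bits per coincidence.

### D. Upper bound

We now make the limitation noted in Ref. [11] quantitative for this receiver.

**Result 3.** *Let the honest source emit single pairs with $0<V<1$ and any unimodal envelope $c_j$. No protocol that processes the clicks by two-way public discussion, and is secure for an untrusted source, has an asymptotic rate above*

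$$C(V)-1+2h(q_0)+\tfrac32\max_jc_j^2 \tag{16}$$

*bits per coincidence. For an arbitrary envelope the bound is $C(V)+2h(q_0)$.*

*Proof.* Eve sends $\sum_jc_je^{ij\phi}|jj\rangle$, with $\phi$ drawn from the density $e^{\kappa\cos\phi}/(2\pi I_0(\kappa))$ and $I_1(\kappa)/I_0(\kappa)=V$. She keeps a purification $E$ of the averaged state $\rho'$ and imposes the loss herself. The clicks depend only on populations and nearest-neighbor coherences, so their distribution is the honest one.

The key rate from outcomes $X,Y$ is at most $I(X{:}Y|E)$ [20]. Only coincidences contribute, and for them

$$I(X{:}Y|E)\le I(X{:}Y)-S(E)+S(E|X)+S(E|Y).$$

Given one user's outcome, Eve holds a mixture of two pure states with overlap $V$. Each of the last two terms is therefore at most $h(q_0)$.

Let $J$ be the emission slot. A uniform $\phi$ would give the diagonal part of $\rho'$, and the relative entropy of $\rho'$ to this part is $H(J)-S(E)$. By data processing, it is at most the relative entropy of the phase density to the uniform one, which is $C(V)$. Hence

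$$I(X{:}Y|E)\le C(V)+2h(q_0)+I(X{:}Y)-H(J).$$

The Holevo bound $I(X{:}Y)\le H(J)$ proves the second claim.

For the first claim, each port is uniform given $(k,k')$, and the two ports are independent unless $\delta=0$. Thus $I(X{:}Y)\le I(k{:}k')+\frac12$. Conditioning on $\delta$ gives $H(k,k')=\frac32+\frac12H(k)+\frac12H(J)$, so

$$I(X{:}Y)-H(J)\le\tfrac32\,[H(k)-H(J)]-1 .$$

The bracket is the Jensen–Shannon divergence between the distribution $c_j^2$ and its shift. It is at most their total variation distance [21], which equals $\max_jc_j^2$ for a unimodal envelope. ∎

For long packets, the gap between Eqs. (14) and (16) is $\frac52h(q_0)$. Equation (15) is therefore the optimal rate, including its constant term. At $q_0=0.5\,\%$ the two bounds are $2.40$ and $2.51$ bits.

## V. Towards higher key rates on long links

On long links one raises the pump power until accidental coincidences limit the rate. Binary symbols are then preferable, and the relevant figure is the key per slot.

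Let each pumped slot contain $m$ pairs on average. By Eq. (2), two pumped slots give a coincidence with probability $2m(1+2m)\eta_A\eta_B$. The errors in the time and phase bases are

$$q_T=\frac{m}{1+2m},\qquad q_P=\frac{q_0+m}{1+2m}.$$

BBM92 keeps half of these coincidences and occupies three slots. With ideal reconciliation its rate per slot is

$$R_0=\tfrac13\,\eta_A\eta_B\,m(1+2m)\,[1-h(q_T)-h(q_P)], \tag{17}$$

which is at least the estimate (1). We compare with $R_0$ at equal $m$, $V$ and loss, wherever $R_0>0$.

Both codes below have a parameter $a>0$ and use $r=1-\log(1+2^{-a})$. For an error rate $0<x<\frac12$, the choice $a=\log[(1-x)/x]$ gives $r-ax=1-h(x)$.

### A. Unchanged receivers

We use the key rule of Ref. [6], but leave three slots per packet empty. The slots $2,\dots,L-2$ are pumped equally, and the users announce the slots of all single events. A key packet has $k=k'\in\{3,\dots,L-2\}$, and the key bit is the port. The score of a coincidence is

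$$w=a\,(-1)^\delta\max(|\delta|-1,0)+(r+aL)(\beta_A+\beta_B). \tag{18}$$

The first term is present only for two single events. A user's $\beta$ is $8L^2$ for a double event, $2L$ for a single event in slot $1$ or $L$, and zero otherwise.

**Result 4.** *This code satisfies Eqs. (7) and (8). In the high-loss limit it yields $\frac32(1-4/L)R_0$ secret bits per slot.*

*Proof.* On the clean space, a key record has $M_z$ equal to $\frac14$ times the projector onto the slots $k-1,k$ of both users. Let $\Omega_z$ be $a$ times the projector onto unequal slots. Then $\langle k,s|2^{-\Omega_z}|k,s\rangle=\frac12(1+2^{-a})\mathbb 1$, which proves Eq. (7).

The left side of Eq. (8) is at most $a/4$ times the projector onto $|\Delta|=1$. Average the first term of Eq. (18) according to Eq. (4). The result is $0$ for $\Delta=0$ and $a/4$ for $|\Delta|=1$. For $|\Delta|\ge2$ it vanishes, being the second difference of a linear function. This proves Eq. (8) on the clean space.

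On every other space in which both users receive light, the mean of $\beta_A+\beta_B$ is at least one. This is immediate for a boundary photon and follows from Eq. (6) for two or more photons. The first term is at least $-aL$, so the mean score is at least $r$.

Honest light never reaches the output slots $1$ and $L$, and double events are negligible in the limit. A packet is a key packet with probability $\frac12(L-4)\,m(1+2m)\eta_A\eta_B$. The mean score per key packet is $aq_T$, and reconciliation costs $h(q_P)$. Optimizing $a$ gives the claim. ∎

The alternating score recovers the time-basis error exactly, although no time-basis measurement is made.

### B. One additional detector

Now let a coupler send a fraction $\theta$ of the light, with $\frac13\le\theta<1$, to a third identical detector that records the input slots $1,\dots,L$. This is the familiar biased basis choice, for which Ref. [13] gives an asymptotic proof with separate detector pairs.

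Take $L$ odd, pump all inner slots equally, and group them into frames $\{2i-1,2i\}$. A double event now means that more than one detector fires. A user whose third detector fires alone announces the frame of the first click. Equal frames give a key packet, and the position in the frame is the key bit. All interferometer clicks are published.

A coincidence scores $4a\theta^2/(1-\theta)^2$ for two single interferometer events in the same even slot with opposite ports. It scores $r\theta/(1-\theta)$ for each double event.

**Result 5.** *This code satisfies Eqs. (7) and (8). In the high-loss limit it yields $3\theta^2(1-1/L)R_0$ secret bits per slot.*

*Proof.* We give Eve the tapped part of slot $L$ as a further boundary mode. Uniform incoherent input light reproduces the dark counts of the third detector. Since $\theta\ge\frac13$, it supplies at most the actual dark counts of the other two. The remainder comes from extra modes, also given to Eve, that reach only those two detectors.

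On a clean frame, put $\Omega_z=\frac a2(1-\sigma_{2i}\otimes\sigma_{2i})$. For either slot $j$ of the frame, $\langle j|2^{-\Omega_z}|j\rangle=\frac12(1+2^{-a})\mathbb 1$, which proves Eq. (7). The left side of Eq. (8) is $\theta^2\sum_z\Omega_z$. The scored error events have POVM elements $\frac18(1-\theta)^2(1-\sigma_{2i}\otimes\sigma_{2i})$, so equality holds on the clean space.

A user cannot produce a key event without an inner photon, or with a photon that can only reach the interferometer detectors. In the remaining case, let the user receive at least two photons, of which $l\ge1$ are inner. A key event has probability at most $\theta^l$, and a double event has probability at least $\theta^{l-1}(1-\theta)$. This proves Eq. (8) on the other spaces.

For the honest source, each of the $(L-1)/2$ frames gives a key packet with probability $2\theta^2m(1+2m)\eta_A\eta_B$. The mean score per key packet is $aq_P$, and reconciliation costs $h(q_T)$. Optimizing $a$ gives the claim. ∎

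For $\theta=0.9$ and $L=21$, the gain over Eq. (17) is a factor of $2.3$.

## VI. Discussion and Outlook

The security statements hold at any loss and with dark counts. The quoted rates are limits of the model in Sec. III A, and the three codes approach them at different speeds.

The packet code is useful when photon pairs are the scarce resource, as has also been found for other high-dimensional protocols [22]. In our example, double events cost a few times $\eta_A+\eta_B$ bits per coincidence. We do not claim that this code beats BBM92 in bits per second when pump power is unrestricted.

That regime is covered by Sec. V. In Result 4, the score of a double event grows as $L^3$, so the factor $3/2$ is a limiting statement and is not practical with the present constants. In Result 5, this score is independent of $L$.

Interleaved pulse trains, as used in Ref. [1], are compatible with all three codes if their empty slots are aligned. The train is then an internal mode. The users announce it and keep only coincidences within one train. Score terms used to cover boundary and multiphoton inputs are applied to all coincidences, and the others only to those kept. The proofs are otherwise unchanged, and Eq. (14) and Results 4 and 5 hold for each train.

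We have not changed the wavelength plan or the number of users, and we report no experiment. An implementation would have to provide the common hold-off. Detector efficiency mismatch, afterpulsing and timing errors across slot boundaries lie outside our model and remain to be included.

## VII. Conclusion

We have proved composable finite-key security for time-bin networks with an untrusted source and two-detector passive receivers. The main ingredient is an inequality that controls multiphoton inputs despite dead time. Longer pump packets raise the key from at most half a bit to $\frac12\log(1/q_0)-1.40+o(1)$ bits per coincidence, which is optimal for long packets as $q_0\to0$. On long links, the same method certifies up to $3/2$ times the key per slot of time-bin BBM92 with unchanged receivers, and up to three times with one more detector.
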